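\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Super-Brownian motion with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Super-Brownian motions whose particles drift in a field generated by the population are known to be well posed when the interaction is Lipschitz. We prove well-posedness for singular interactions, with no regularity assumption. For every Borel kernel on $\R^d$ bounded by a multiple of $1+|x-y|^{-s}$, where $s<\min(2,d)$, the martingale problem has exactly one solution in law, up to the time at which the corresponding Riesz potential explodes. No such solution exists for larger $s$. In the plane this covers the Biot--Savart, Coulomb and Keller--Segel kernels. We show that the vortex model and the repulsive Coulomb model never explode, whereas the Keller--Segel model explodes with positive probability however small its initial mass is. The main tool is a gradient estimate for interacting branching particles that is uniform in the branching rate.
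\end{abstract}

\tableofcontents

\section{Introduction}

Super-Brownian motion describes a large population of diffusing and critically branching individuals. Its tractability comes from the independence of these individuals, which is lost once they react to each other. The most basic reaction is a drift towards, away from or around the other members of the population. It leads to the formal equation
\begin{equation}\label{eq:spde}
\partial_tX=\tfrac12\Delta X-\operatorname{div}\big(X\,KX\big)+\sqrt X\,\dot W,
\qquad KX_t(x)=\int K(x,y)\,X_t(dy),
\end{equation}
for a process of finite measures on $\R^d$, where $\dot W$ is space-time white noise. Its rigorous meaning is a martingale problem.

For bounded continuous coefficients, solutions arise as limits of particle systems (see \cite{MR}). Uniqueness is much harder. Dawson's Girsanov theorem \cite{Daw} changes the rate at which mass is created, but not the motion of the particles. Perkins \cite{P92,P95} therefore developed a stochastic calculus along the branches of a Brownian tree and obtained uniqueness for historical versions of \eqref{eq:spde}. Donnelly and Kurtz \cite{DK} proved uniqueness for the martingale problem itself; see also \cite[Chapter~V]{P02}. These results require coefficients that are Lipschitz in the position and, for a Wasserstein metric, in the measure. Singular drifts have been studied on the line, where $X_t$ has a density (see \cite{AT,BA}, and \cite{KT} for measurable reaction terms in a related equation). To our knowledge, uniqueness in dimension $d\ge2$ has remained open for singular kernels, and even for bounded discontinuous ones. Without the branching noise both cases are well understood (see, e.g., \cite{Lac,RZ}).

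The Lipschitz theory excludes the best known kernels. Take $d=2$, let $J$ be the rotation by $\pi/2$, and set
\begin{equation}\label{eq:planar}
K(x,y)=(\alpha+\omega J)\,\frac{x-y}{|x-y|^2},\qquad\alpha,\omega\in\R .
\end{equation}
For $\alpha=0$, Equation \eqref{eq:spde} is the Navier--Stokes vorticity equation with branching noise. For $\omega=0$ it describes Coulomb repulsion if $\alpha>0$ and Keller--Segel chemotaxis if $\alpha<0$. Already for $K=0$ the measure $X_t$ is singular (see \cite{DH}), so the $L^p$ estimates used for the deterministic equations are not available.

Our main result is Theorem~\ref{thm:main}. It gives \emph{existence and uniqueness in law for every Borel kernel} with a singularity of order $s<\min(2,d)$. Solutions are sought among the processes whose Riesz potential of order $s$ is locally bounded. This class is introduced in Section~\ref{sec:weight}, where we show that it contains every solution with locally bounded velocity field. The supremum of the potential serves as a weight on the space of measures. Localizing by a weight that is only lower semicontinuous is a device of generalized Feller theory (see \cite{DT,CMT}).

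The key estimate is Theorem~\ref{thm:gradient} in Section~\ref{sec:particles}. It concerns particles of mass $1/N$ that branch at rate $N$. If adding one particle changes the drifts by a bounded amount in total, then the value function has a gradient of order $1/N$ in each particle, whatever the modulus of continuity of the drift. For the proof we let the family of one particle evolve independently of the others. Its surviving members share an ancestral line of macroscopic length, and this line supplies the smoothing. Cluster decompositions have been used for other smoothing results in \cite{EP,ABBP}. We then evaluate the value function at a Poisson sample of an arbitrary solution of \eqref{eq:spde}. Poisson sampling intertwines the two branching mechanisms exactly (see, e.g., \cite{KR}), so the only error comes from the drift, and the gradient estimate controls it. Section~\ref{sec:wellposed} turns this into a uniqueness proof.

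In Section~\ref{sec:examples} we decide when the planar models \eqref{eq:planar} explode. By Theorem~\ref{thm:planar} they are \emph{global if and only if $\alpha\ge0$}. In particular, branching destroys the subcritical regime of the Keller--Segel equation. Finally, Proposition~\ref{prop:sharp} shows that the range of $s$ cannot be enlarged. The Coulomb kernel in $\R^3$ lies exactly at the threshold. It would require a drift defined by cancellation, and we do not treat it.

\subsection{Notation and basic definitions}

We write $\M$ for the finite Borel measures on $\R^d$ with the weak topology, $\la\nu,\varphi\ra$ for the integral of $\varphi$, and $|\nu|$ for the total mass. Balls $B(x,r)$ are closed. Filtrations satisfy the usual conditions.

Let $\tau$ be a stopping time and $b_t(x)$ a progressively measurable random vector field. We say that a continuous adapted $\M$-valued process $X$ \emph{has drift $b$ up to $\tau$} if for every $\varphi\in C_b^2(\R^d)$ the process
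\begin{equation}\label{eq:mp}
M_t(\varphi)=\la X_t,\varphi\ra-\la X_0,\varphi\ra-\int_0^t\la X_r,\tfrac12\Delta\varphi+b_r\cdot\nabla\varphi\ra\,dr,
\end{equation}
stopped at $\tau$, is a continuous local martingale with quadratic variation $\int_0^{t\wedge\tau}\la X_r,\varphi^2\ra\,dr$. Whatever $b$ is, $|X_t|$ is then a Feller diffusion up to $\tau$. We denote by $\sigma_m$ the first time at which $|X_t|\ge m$. This level is reached with probability at most $|X_0|/m$. It\^o's formula for such processes is recalled in Lemma~\ref{lem:ito}.

\section{The weight function and an a priori estimate}\label{sec:weight}

Unless stated otherwise we assume the following about the kernel and the initial measure.
\begin{itemize}
\item[\textbf{A1}] The map $K:\R^d\times\R^d\to\R^d$ is Borel, and for some $0<s<\min(2,d)$ and $c\ge1$,
\[
|K(x,y)|\le\kappa(x-y),\qquad\kappa(z):=c\,(1+|z|^{-s}).
\]
\item[\textbf{A2}] The measure $\mu\in\M$ has a finite first moment, and for some $s<\gamma<\min(2,d)$,
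\[
U_\mu:=\sup_x\int|x-y|^{-\gamma}\mu(dy)<\infty .
\]
\end{itemize}
Any bounded density with a finite first moment satisfies \textbf{A2}. We define the \emph{weight}
\[
\rho(\nu):=\sup_x\,\kappa*\nu(x)\in[0,\infty],\qquad\nu\in\M .
\]
It dominates both $|\nu|$ and $\sup_x|K\nu(x)|$. The smooth kernels
\[
\kappa_\eps(z):=c\,\big(1+(|z|^2+\eps^2)^{-s/2}\big)
\]
increase to $\kappa$ as $\eps\downarrow0$. Hence, if $(g_j)$ enumerates the functions $\kappa_{1/n}(x-\cdot)$ with $n\ge1$ and $x\in\mathbb Q^d$, then
\begin{equation}\label{eq:sup}
\rho(\nu)=\sup_j\la\nu,g_j\ra .
\end{equation}
In particular $\rho$ is lower semicontinuous.

\begin{definition}\label{def:solution}
A \emph{solution} of \eqref{eq:spde} consists of a stopping time $\zeta>0$ and a continuous adapted $\M$-valued process $(X_t)_{t<\zeta}$ with $X_0=\mu$ such that
\begin{itemize}
\item[(i)] $\rho(X_t)$ is bounded on compact subsets of $[0,\zeta)$, and is unbounded on $[0,\zeta)$ if $\zeta<\infty$;
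\item[(ii)] for every $R$, the process $X$ has drift $KX_t$ up to $\tau_R:=\inf\{t:\rho(X_t)\ge R\}$.
\end{itemize}
The solution is \emph{global} if $\zeta=\infty$ almost surely.
\end{definition}

By (i) we have $\tau_R\uparrow\zeta$, and $\tau_R<\zeta$ on $\{\zeta<\infty\}$. The next lemma says that a drift of size $R$ cannot concentrate mass on scales below $1/R$.

\begin{lemma}\label{lem:apriori}
Let $0<p<\gamma$. There is a constant $C=C(d,\gamma,p)$, and for all $m,T,\eps>0$ there is a constant $A=A(d,\gamma,p,\mu,m,T,\eps)$, with the following property. Let $R\ge1$ and $\Theta\ge0$ be numbers. Let $X$ start at $\mu$ and have drift $b$ up to $\tau$, and suppose that for $t<\tau$
\[
|b_t|\le R,\qquad|X_t|\le m,\qquad\sup_x\int\big(R^{-1}+|x-y|\big)^{-\gamma}X_t(dy)\le\Theta .
\]
Then with probability at least $1-\eps$ we have, for all $t\le\tau\wedge T$ and $0<\delta\le1/R$,
\begin{align}
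\int|y|\,X_t(dy)&\le AR,\label{eq:moment}\\
\sup_x\int_{B(x,\delta)}|x-y|^{-p}X_t(dy)&\le\delta^{\gamma-p}\big(C\Theta+A\log(2/\delta)\big).\label{eq:morrey}
\end{align}
\end{lemma}

The choice $\Theta=mR^\gamma$ is always admissible.

\begin{proof}
\emph{Step 1:} The functions $\varphi_k(y)=k\tanh(\sqrt{1+|y|^2}/k)$ satisfy $|\nabla\varphi_k|\le1$ and $\Delta\varphi_k\le d$. Therefore $\la X_t,\varphi_k\ra+(R+d)m(T-t)$, stopped at $\tau$, is a nonnegative supermartingale on $[0,T]$. The maximal inequality and monotone convergence in $k$ give \eqref{eq:moment} with probability at least $1-\eps/2$.

\emph{Step 2:} Let $w(a,z)=\E|z+B_a|^{-\gamma}$, where $B$ is a Brownian motion. Since $\gamma<d$, the function $w(1,\cdot)$ is smooth with bounded derivatives and is comparable to $(1+|z|)^{-\gamma}$. Its gradient is at most a multiple of $(1+|z|)^{-\gamma}$. By scaling there is $C_0=C_0(d,\gamma)$ with
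\[
\partial_aw=\tfrac12\Delta w,\qquad C_0^{-1}\le(\sqrt a+|z|)^\gamma\,w\le C_0,\qquad|\nabla w|\le C_0a^{-1/2}w .
\]
For $0<a\le2R^{-2}$ put $v(a,z)=\lambda(a)w(a,z)$, where
\[
\lambda(a)=\lambda_0\exp\Big(2C_0R\sqrt a+\frac{C_0\,a^{1-\gamma/2}}{2-\gamma}\Big)
\]
and $\lambda_0=\lambda_0(d,\gamma)>0$ is so small that $\lambda\le1$. Then
\begin{equation}\label{eq:barrier}
\partial_av-\tfrac12\Delta v=\big(C_0Ra^{-1/2}+\tfrac12C_0a^{-\gamma/2}\big)v\ge R|\nabla v|+\tfrac12v^2 .
\end{equation}

Fix $x\in\R^d$, $r\le1/R$ and an integer $j\ge0$. Let $I=[jr^2,(j+1)r^2]$, $t_*=(j+2)r^2$ and $t_0=(t_*-2R^{-2})^+$, so that $t_0\le jr^2$. By \eqref{eq:barrier}, on the event $\{t_0\le\tau\}$ the process
\[
Z_t=\exp\la X_t,v(t_*-t,\cdot-x)\ra,\qquad t_0\le t\le(j+1)r^2,
\]
stopped at $\tau$, is a supermartingale. We have $\log Z_{t_0}\le C_0\Theta$ if $t_0>0$, and $\log Z_{t_0}\le U_\mu$ if $t_0=0$. For $t\in I$ the function $v(t_*-t,\cdot-x)$ is at least $\lambda_0C_0^{-1}(4r)^{-\gamma}$ on $B(x,2r)$. Hence for each $\ell>0$, outside an event of probability $e^{-\ell}$,
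\begin{equation}\label{eq:ball}
X_t(B(x,2r))\le C_1r^\gamma(C_0\Theta+U_\mu+\ell)\qquad\text{for all }t\in I\cap[0,\tau],
\end{equation}
where $C_1=4^\gamma C_0/\lambda_0$.

\emph{Step 3:} Apply \eqref{eq:ball} to all radii $r=2^{-k}/R$ with $k\ge0$, all $j\le Tr^{-2}$, and all $x$ in an $r$-net of $B(0,2r^{-3})$ with $O(r^{-4d})$ points. Take $\ell=\ell_0+(4d+3)\log(1/r)$. For $\ell_0=\ell_0(d,T,\eps)$ large, the exceptional probabilities add up to at most $\eps/2$. If $|x|>2r^{-3}$, then \eqref{eq:moment} gives $X_t(B(x,r))\le ARr^3\le Ar^\gamma$. After enlarging $A$ we obtain, with $C_2=C_2(d,\gamma)$,
\[
X_t(B(x,r))\le r^\gamma\big(C_2\Theta+A\log(2/r)\big)
\]
for all $x$, all $r\le1/R$ and all $t\le\tau\wedge T$. Summation over dyadic annuli yields \eqref{eq:morrey}.
\end{proof}

\begin{corollary}\label{cor:continuity}
If $X$ starts at $\mu$ and has a bounded drift up to $\tau$, then $t\mapsto\rho(X_{t\wedge\tau})$ is almost surely finite and continuous. In particular, for a solution $\rho(X_t)$ is continuous on $[0,\zeta)$, and $\rho(X_{\tau_R})=R$ on $\{\tau_R<\infty\}$ whenever $R>\rho(\mu)$.
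\end{corollary}

\begin{proof}
By stopping at $\sigma_m$ we may assume that the mass is bounded. The function $\kappa^\delta=\kappa\wedge c(1+\delta^{-s})$ is bounded and Lipschitz, so $\sup_x\kappa^\delta*X_{t\wedge\tau}(x)$ is continuous in $t$. By \eqref{eq:morrey} with $p=s$, it converges to $\rho(X_{t\wedge\tau})$ locally uniformly in $t$ as $\delta\downarrow0$.
\end{proof}

\begin{remark}
Thus the weight stays bounded for as long as the velocity field does, and Definition~\ref{def:solution} covers all solutions with locally bounded velocity. We make no claim about solutions whose velocity is merely integrable.
\end{remark}

\section{Branching particle systems}\label{sec:particles}

Fix $N\ge1$. A \emph{configuration} is a finite counting measure $\xi$ on $\R^d$. Sums over $x\in\xi$ count multiplicity, and $\nabla_x$ denotes the gradient in the position of the particle $x$. A function on configurations is a sequence of symmetric functions on the spaces $(\R^d)^n$, $n\ge0$. We call it \emph{regular} if each of these belongs to $C_b^\infty$ and all but finitely many vanish. A drift $\beta(x,\xi)\in\R^d$, defined for $x\in\xi$, is called regular if the maps $(x_1,\dots,x_n)\mapsto\beta(x_1,\sum_i\delta_{x_i})$ have the same two properties.

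Given a regular drift, let $(\xi_t)$ be the particle system with generator
\[
\mathcal G^\beta u(\xi)=\sum_{x\in\xi}\Big(\tfrac12\Delta_xu(\xi)+\beta(x,\xi)\cdot\nabla_xu(\xi)+\tfrac N2\big[u(\xi+\delta_x)+u(\xi-\delta_x)-2u(\xi)\big]\Big).
\]
We write $(\eta^y_t)$ for the system with $\beta=0$ started from one particle at $y$. Its size is a critical linear birth and death process, so
\begin{equation}\label{eq:bd}
\E|\eta_t^y|=1,\qquad\E\big[|\eta^y_t|(|\eta^y_t|-1)\big]=Nt,\qquad\PP(\eta^y_t\ne0)=\frac2{2+Nt}.
\end{equation}
The initial particle lives only for a time of order $1/N$. Nevertheless the following bound does not depend on $N$.

\begin{lemma}\label{lem:smoothing}
Let $Q$ be a measurable function on configurations with $|Q(\eta)|\le|\eta|$. Then for $r>0$ the map $y\mapsto\E\,Q(\eta_r^y)$ is Lipschitz with constant $4r^{-1/2}$.
\end{lemma}

\begin{proof}
On $\{\eta_r^y\neq0\}$ let $S$ be the supremum of the times $a\le r$ at which exactly one particle has descendants at time $r$. Conditionally on the genealogy, $\eta^y_r$ is the translate by $y+B_S$ of a configuration that does not depend on $y$ and is independent of the Gaussian vector $B_S\sim N(0,S\,\mathrm{Id})$. The densities of $y+B_S$ and $y'+B_S$ are at $L^1$-distance at most $|y-y'|S^{-1/2}$. Since $Q(0)=0$, the Lipschitz constant is at most $\E[|\eta^y_r|S^{-1/2}]$.

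If $S<a<r$, then at least two particles alive at time $a$ have descendants at time $r$. Summing over ordered pairs of such particles and using \eqref{eq:bd}, we get
\[
\E\big[|\eta^y_r|;\,S<a\big]\le Na\cdot1\cdot\frac2{2+N(r-a)}\le\frac{2a}{r-a}.
\]
So under the probability measure $|\eta^y_r|\cdot\PP$ the event $\{S<a\}$ has probability at most $4a/r$, for every $a>0$. This means that $S$ stochastically dominates the uniform law on $[0,r/4]$, and therefore $\E[|\eta^y_r|S^{-1/2}]\le4r^{-1/2}$.
\end{proof}

Let $f$ and $V$ be regular functions with $|f|\le1$ and $V\ge0$, and set
\begin{equation}\label{eq:value}
u(t,\xi)=\E_\xi\Big[f(\xi_t)\exp\Big(-\int_0^tV(\xi_r)\,dr\Big)\Big].
\end{equation}
We first record a qualitative fact. The genealogy does not depend on the positions. Between branching events the positions solve an equation with additive noise, whose drift is one of finitely many $C_b^\infty$ vector fields or is zero. At a branching event one coordinate is duplicated or deleted, which does not increase the maximum norm. By Gronwall's lemma, the derivatives of any given order of the positions with respect to the initial positions, measured in the maximum norm, are bounded on $[0,T]$ by a deterministic constant that does not depend on the number of particles. The same is thus true for the spatial derivatives of $u$. The Markov property and It\^o's formula then show that $u$ is a classical solution of
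\begin{equation}\label{eq:backward}
\partial_tu=\mathcal G^\beta u-Vu,\qquad u(0,\cdot)=f,
\end{equation}
with $|u|\le1$ and $|\partial_tu|\le\mathrm{const}\cdot(1+|\xi|)$. These bounds depend on $N$ and on the derivatives of $\beta$. The next one does not.

\begin{theorem}\label{thm:gradient}
Suppose that for some $L$, all configurations $\xi$ and all $z\in\R^d$,
\begin{gather}
|\beta(z,\xi+\delta_z)|+\sum_{x\in\xi}|\beta(x,\xi+\delta_z)-\beta(x,\xi)|\le L,\label{eq:influence}\\
|V(\xi+\delta_z)-V(\xi)|\le L/N,\qquad|\nabla_zf(\xi+\delta_z)|\le L/N.\label{eq:data}
\end{gather}
Then for every $T$ there is a constant $C(L,T)$, depending on nothing else, such that
\[
|\nabla_xu(t,\xi)|\le C(L,T)/N\qquad\text{for all }t\le T,\text{ all }\xi\text{ and all }x\in\xi .
\]
\end{theorem}

\begin{proof}
Let $G(t)=N\sup_\xi\max_{x\in\xi}|\nabla_xu(t,\xi)|$. This function is bounded on $[0,T]$ by the preceding discussion. Fix $\xi$, $y$ and $t$. Let $(\xi_r)$ be the interacting system started at $\xi$, let $(\eta_r^y)$ be independent of it, and put $D_r=\exp(-\int_0^rV(\xi_a)\,da)$.

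The generator of the pair $(\xi_r,\eta^y_r)$, applied to a function of $\xi+\eta$, differs from $\mathcal G^\beta$ only in the drift. It\^o's formula for $D_r\,u(t-r,\xi_r+\eta_r^y)$ and \eqref{eq:backward} therefore give
\begin{equation}\label{eq:duhamel}
u(t,\xi+\delta_y)=\E\big[D_tf(\xi_t+\eta^y_t)\big]+\int_0^t\E\big[D_r\,Q_{t-r}(\xi_r,\eta^y_r)\big]\,dr,
\end{equation}
where, with $u$ and its gradients evaluated at $(a,\xi+\eta)$,
\begin{align*}
Q_a(\xi,\eta)={}&\sum_{x\in\xi}\big(\beta(x,\xi+\eta)-\beta(x,\xi)\big)\cdot\nabla_xu+\sum_{x\in\eta}\beta(x,\xi+\eta)\cdot\nabla_xu\\
&-\big(V(\xi+\eta)-V(\xi)\big)u .
\end{align*}
Add the particles of $\eta$ to $\xi$ one at a time, and assign the drift $0$ to those not yet added. By \eqref{eq:influence}, each addition changes the vector of all drifts by at most $L$ in $\ell^1$. Together with \eqref{eq:data} this yields
\[
|Q_a(\xi,\eta)|\le\frac LN\,\big(G(a)+1\big)\,|\eta| .
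\]

Changing $y$ translates all particles of $\eta^y_t$. So the first term in \eqref{eq:duhamel} is Lipschitz in $y$ with constant $(L/N)\,\E|\eta_t^y|=L/N$. In the second term we condition on the process $(\xi_r)$, which does not depend on $y$, and apply Lemma~\ref{lem:smoothing}. Taking the supremum over $\xi$ and $y$, we arrive at
\[
G(t)\le L+4L\int_0^tr^{-1/2}\big(G(t-r)+1\big)\,dr .
\]
The claim follows by inserting this inequality into itself once and applying Gronwall's lemma.
\end{proof}

We now transfer $u$ to the space of measures. Let $\Pi_\nu$ be a Poisson point process with intensity $N\nu$. We write $\mathbf E$ for the expectation over $\Pi_\nu$ with $\nu$ held fixed, and define
\[
U(t,\nu)=\mathbf E\,u(T-t,\Pi_\nu),\qquad0\le t\le T,\quad\nu\in\M .
\]

\begin{proposition}\label{prop:lift}
Assume the hypotheses of Theorem~\ref{thm:gradient}. Let $X$ have a bounded drift $b$ and bounded mass up to $\tau$. Let $W\ge0$ be bounded and measurable on $\M$, and put $D_t=\exp(-\int_0^tW(X_r)\,dr)$. Then $D_tU(t,X_t)-\int_0^t\mathcal E_r\,dr$, stopped at $\tau$, is a martingale on $[0,T]$ for a process $\mathcal E$ satisfying
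\[
|\mathcal E_t|\le C(L,T)\int\mathbf E\big|b_t(x)-\beta(x,\Pi_{X_t}+\delta_x)\big|\,X_t(dx)+\mathbf E\big|V(\Pi_{X_t})-W(X_t)\big| .
\]
\end{proposition}

\begin{proof}
Let $u_n$ be the restriction of $u(T-t,\cdot)$ to configurations of $n$ particles. Then
\[
U(t,\nu)=\sum_{n\ge0}e^{-N|\nu|}\frac{N^n}{n!}\la\nu^{\otimes n},u_n\ra .
\]
Lemma~\ref{lem:ito} applies to each term. The resulting series converge uniformly because the mass is bounded. In the notation of that lemma,
\begin{align*}
U'(x)&=N\,\mathbf E\big[u(\Pi_\nu+\delta_x)-u(\Pi_\nu)\big],\\
U''(x)&=N^2\,\mathbf E\big[u(\Pi_\nu+2\delta_x)-2u(\Pi_\nu+\delta_x)+u(\Pi_\nu)\big].
\end{align*}
Mecke's formula $\mathbf E\sum_{x\in\Pi_\nu}h(x,\Pi_\nu)=N\int\mathbf E\,h(x,\Pi_\nu+\delta_x)\,\nu(dx)$ gives
\[
\big\la\nu,(\tfrac12\Delta+b\cdot\nabla)U'+\tfrac12U''\big\ra=\mathbf E\,\mathcal G^bu(\Pi_\nu).
\]
In view of \eqref{eq:backward}, the drift of $D_tU(t,X_t)$ is thus
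\[
\mathcal E_t=D_t\,\mathbf E\Big[\sum_{x\in\Pi_{X_t}}\big(b_t(x)-\beta(x,\Pi_{X_t})\big)\cdot\nabla_xu+\big(V(\Pi_{X_t})-W(X_t)\big)u\Big].
\]
Theorem~\ref{thm:gradient} and a second application of Mecke's formula give the stated bound. The local martingale is bounded, hence a martingale.
\end{proof}

\section{Well-posedness}\label{sec:wellposed}

\begin{theorem}\label{thm:main}
Assume \textbf{A1} and \textbf{A2}. Then \eqref{eq:spde} has a solution $(X,\zeta)$, and its law is unique. If $s<1$, the solution is global.
\end{theorem}

The natural particle drift $N^{-1}\sum_{y\in\xi}K(x,y)$ violates \eqref{eq:influence}, so we switch off the interaction of every particle at which the potential is large. Fix $R>0$ and a smooth function $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,R]$, $\theta=0$ on $[2R,\infty)$ and $-2/R\le\theta'\le0$. We call $\widetilde K$ a \emph{smooth kernel} if
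\[
\widetilde K(x,y)=k(x,y)\,\kappa_\eps(x-y)
\]
for some $\eps>0$ and some $k\in C_c^\infty(\R^{2d};\R^d)$ with $|k|\le1$. For such a kernel put
\begin{equation}\label{eq:cut}
\widetilde b(x,\nu)=\theta\big(\kappa_\eps*\nu(x)\big)\int\widetilde K(x,y)\,\theta\big(\kappa_\eps*\nu(y)\big)\,\nu(dy).
\end{equation}
This field is bounded by $2R$ and weakly continuous in $\nu$. It equals $\widetilde K\nu(x)$ if $\rho(\nu)\le R$, and it vanishes if $|\nu|\ge2R$.

\begin{lemma}\label{lem:cut}
For every smooth kernel and every $N$, the drift $\beta(x,\xi)=\widetilde b(x,\xi/N)$ is regular and satisfies \eqref{eq:influence} with $L=68R$.
\end{lemma}

\begin{proof}
Regularity is clear. Fix $\xi$ and $z$. Let $P=\kappa_\eps*\xi/N$ and $P^+=\kappa_\eps*(\xi+\delta_z)/N$, and abbreviate $\theta_x=\theta(P(x))$ and $\theta_x^+=\theta(P^+(x))$. Let $\xi_0$ consist of the particles $x\in\xi$ with $P(x)\le2R$. We claim that
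\begin{equation}\label{eq:maxprinciple}
\frac1N\sum_{x\in\xi_0}\kappa_\eps(z-x)\le8R .
\end{equation}
This is the classical weak maximum principle for Riesz potentials (see \cite{Lan}). Indeed, if $x_0$ is a particle of $\xi_0$ nearest to $z$, then $|x_0-x|\le2|z-x|$ for all $x\in\xi_0$. Hence $\kappa_\eps(z-x)\le4\kappa_\eps(x_0-x)$, and the left side of \eqref{eq:maxprinciple} is at most $4P(x_0)$.

The drift of the new particle is at most $\theta_z^+P^+(z)\le2R$. For $x\in\xi$,
\[
\beta(x,\xi+\delta_z)-\beta(x,\xi)=\frac1N\widetilde K(x,z)\,\theta_x^+\theta_z^++\frac1N\sum_{y\in\xi}\widetilde K(x,y)\big(\theta_x^+\theta_y^+-\theta_x\theta_y\big).
\]
Summed in absolute value over $x\in\xi$, the first term contributes at most $\theta_z^+P^+(z)\le2R$. For the second, note that $0\le\theta_x-\theta_x^+\le2\kappa_\eps(z-x)/(RN)$, and that $\theta_x=\theta_x^+=0$ unless $x\in\xi_0$. By the symmetry of $\kappa_\eps$ and \eqref{eq:maxprinciple}, its contribution is at most
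\[
2\sum_{x\in\xi_0}(\theta_x-\theta_x^+)P(x)\le\frac8N\sum_{x\in\xi_0}\kappa_\eps(z-x)\le64R .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:unique}
Let $R>\rho(\mu)$. Consider processes $X$ that start at $\mu$ and have drift $KX_t$ up to $\tau_R$, such that $\rho(X_{t\wedge\tau_R})$ is continuous and $\rho(X_{\tau_R})=R$ on $\{\tau_R<\infty\}$. Then the law of $(X_{t\wedge\tau_R})_{t\ge0}$ is the same for all of them.
\end{proposition}

\begin{proof}
Take two such processes, with expectations $\E^1$ and $\E^2$, and write $\tau=\tau_R$. Fix $R'\in(\rho(\mu),R)$ and let
\[
E_t=\{t<\tau\text{ and }\rho(X_r)\le R'\text{ for all }r\le t\}.
\]
We show by induction on $n$ that for all $0=t_0<\dots<t_n$ the law of $(X_{t_0},\dots,X_{t_n})$, restricted to $E_{t_n}$, is the same for both processes. This is trivial for $n=0$. Assume it for $n$ and let $T>t_n$. Let $H=h(X_{t_0},\dots,X_{t_n})1_{E_{t_n}}$ with $h$ Borel and $|h|\le1$, and let $0\le\varphi\in C_b^\infty(\R^d)$. Since Laplace functionals determine finite measures on $\M$, it suffices to prove
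\begin{equation}\label{eq:goal}
\E^1\big[He^{-\la X_T,\varphi\ra};E_T\big]=\E^2\big[He^{-\la X_T,\varphi\ra};E_T\big].
\end{equation}

\emph{Step 1:} We replace the restriction to $E_T$ by a smooth killing rate. Let $\chi\in C_b^\infty(\R)$ vanish on $(-\infty,0]$ and be positive on $(0,\infty)$. With the functions $g_j$ from \eqref{eq:sup}, set
\[
\psi(\nu)=\sum_{j\ge1}2^{-j}\big(1+\|g_j\|_{C^j}\big)^{-j}\chi\big(\la\nu,g_j\ra-R'\big).
\]
This function is bounded, weakly continuous and Lipschitz in total variation. It vanishes exactly on $\{\rho\le R'\}$. For $\Lambda>0$ put
\[
W(\nu)=\Lambda\,\theta(|\nu|)\,\psi(\nu),\qquad F(\nu)=\theta(|\nu|)\,e^{-\la\nu,\varphi\ra},\qquad D_t=\exp\Big(-\int_0^tW(X_r)\,dr\Big).
\]
Note that $\theta(|X_t|)=1$ for $t\le\tau$.

\emph{Step 2:} Fix a smooth kernel $\widetilde K$. Define $u$ by \eqref{eq:value}, with $\beta$ as in Lemma~\ref{lem:cut}, $V(\xi)=W(\xi/N)$ and $f(\xi)=F(\xi/N)$. These data are regular. They satisfy \eqref{eq:influence} and \eqref{eq:data} with a constant $L$ that depends neither on $N$ nor on $\widetilde K$. On $E_{t_n}$ we have $D_{t_n}=1$. Since $|U|\le1$, Proposition~\ref{prop:lift} gives, for $i=1,2$,
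\[
\Big|\E^i\big[HD_TU(T,X_T);\tau>T\big]-\E^i\big[HU(t_n,X_{t_n})\big]\Big|\le\E^i[D_\tau;\tau\le T]+\E^i\int_0^{T\wedge\tau}|\mathcal E_t|\,dt .
\]
By the induction hypothesis the second expectation on the left does not depend on $i$.

Now let $N\to\infty$. For fixed $\nu$, the measure $\Pi_\nu/N$ converges weakly to $\nu$ in probability. The functions $F$, $W$ and $\widetilde b(x,\cdot)$ are bounded and weakly continuous, and $\widetilde b(x,X_t)=\widetilde KX_t(x)$ for $t\le\tau$. By bounded convergence, the numbers $a_i=\E^i[HD_Te^{-\la X_T,\varphi\ra};\tau>T]$ satisfy
\begin{equation}\label{eq:compare}
|a_1-a_2|\le\sum_{i=1}^2\E^i[D_\tau;\tau\le T]+C(L,T)\int|K-\widetilde K|\,d\Gamma,
\end{equation}
where $\Gamma=\sum_i\E^i\int_0^{T\wedge\tau}X_t\otimes X_t\,dt$ is a finite measure on $\R^{2d}$.

\emph{Step 3:} We have $\int\kappa(x-y)\,\Gamma(dx,dy)\le2TR^2$, and
\[
|K-\widetilde K|\le\kappa\,|K/\kappa-k|+(\kappa-\kappa_\eps)\qquad\Gamma\text{-almost everywhere}.
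\]
The Borel map $K/\kappa$ takes values in the unit ball. It can therefore be approximated in $L^1(\kappa\Gamma)$ by maps $k\in C_c^\infty$ with $|k|\le1$. As $L$ does not depend on $k$ or $\eps$, the last term in \eqref{eq:compare} can be dropped.

Finally let $\Lambda\to\infty$. The map $t\mapsto\psi(X_{t\wedge\tau})$ is continuous. On $\{\tau>T\}$ we thus have $D_T\to1_{E_T}$. On $\{\tau\le T\}$ we have $\tau>0$ and $\psi(X_\tau)>0$, so $D_\tau\to0$. This proves \eqref{eq:goal} and completes the induction.

By continuity of the weight, $E_t$ increases to $\{t<\tau\}$ as $R'\uparrow R$. So the two processes killed at $\tau$ have the same finite-dimensional distributions. Since $X_\tau$ is the left limit at $\tau$, the stopped processes have the same law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness follows from Corollary~\ref{cor:continuity} and Proposition~\ref{prop:unique}, because $\tau_R\uparrow\zeta$. We prove the remaining assertions in three steps.

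\emph{Step 1:} Fix $R>\max(1,\rho(\mu))$ and let $\pi$ be the projection of $\R^d$ onto $B(0,R)$. We construct a process with drift $\pi(KX_t)$ for all times. Choose smooth kernels $K_n$ that converge to $K$ Lebesgue almost everywhere. By Theorem~\ref{thm:lipschitz} there are processes $X^n$ starting at $\mu$ with drift $\pi(K_nX^n_t)$. The drift and the quadratic variation rate of $\la X^n_t,\varphi\ra$ are bounded by a fixed multiple of the Feller diffusion $|X^n_t|$, and \eqref{eq:moment} gives compact containment. Hence the $X^n$ are tight in $C(\R_+,\M)$. Passing to a subsequence and using Skorokhod's representation, we may assume that $X^n\to X$ almost surely.

For a process $Y$ and a function $h\ge0$ on $\R^{2d}$ write $I(Y,h)=\int_0^T\la Y_t^{\otimes2},h\ra\,dt$. We claim that
\begin{equation}\label{eq:claim}
I(Y,|K-K_k|)\to0\quad\text{in probability as }k\to\infty,\text{ uniformly in }Y\in\{X,X^1,X^2,\dots\}.
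\end{equation}
Let $q>2d$, let $0\le h\in C_c^\infty(\R^{2d})$ be symmetric, and put $\Phi=(1-\frac12\Delta)^{-1}h$. Then $\|\Phi\|_\infty+\|\nabla\Phi\|_\infty\le C\|h\|_{L^q}$. It\^o's formula for $\la(X_t^n)^{\otimes2},\Phi\ra$ expresses $\E\,I(X^n,h)$ through terms that involve only $\Phi$ and $\nabla\Phi$. Therefore
\begin{equation}\label{eq:krylov}
\E\,I(X^n,h)\le C'\|h\|_{L^q}
\end{equation}
with $C'$ independent of $n$. By Fatou's lemma the same holds for $X$, and the bound extends to all Borel $h\ge0$. The estimates \eqref{eq:moment} and \eqref{eq:morrey}, the latter for open balls, also pass to $X$ by lower semicontinuity.

Now use $|K-K_k|\le2\kappa$ and split $\R^{2d}$ into three parts. The contribution of $\{|x-y|<\delta\}$ is uniformly small in probability for small $\delta$, by \eqref{eq:morrey}. For fixed $\delta$, the contribution of $\{|x-y|\ge\delta,\ |x|\vee|y|>r\}$ is uniformly small in probability for large $r$, by \eqref{eq:moment}. On the remaining compact set $K_k\to K$ in $L^q$, and \eqref{eq:krylov} applies. This proves \eqref{eq:claim}.

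For fixed $k$ the functional $Y\mapsto\int_0^t\la Y_r,\pi(K_kY_r)\cdot\nabla\varphi\ra\,dr$ is continuous. By \eqref{eq:claim}, the martingales \eqref{eq:mp} for $X^n$ therefore converge in probability to the corresponding expression for $X$ with drift $\pi(KX_t)$. They are bounded in every $L^p$. So the limit is a martingale with the required quadratic variation.

\emph{Step 2:} By Corollary~\ref{cor:continuity} the weight of this process is continuous. Before $\tau_R$ its drift is $KX_t$. Let $\PP_R$ be the law of the process stopped at $\tau_R$. By Proposition~\ref{prop:unique}, stopping at $\tau_R$ maps $\PP_{R+1}$ to $\PP_R$. Kolmogorov's extension theorem gives a sequence of paths with laws $\PP_R,\PP_{R+1},\dots$, each of which extends its predecessor. Patched together they form a solution, with $\zeta=\lim_R\tau_R$.

\emph{Step 3:} Let $s<1$. Apply Lemma~\ref{lem:apriori} with $\tau=\tau_R\wedge\sigma_m$, $\Theta=mR^\gamma$, $p=s$ and $\delta=1/R$. With probability at least $1-\eps$, for all $t\le\tau\wedge T$,
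\[
\rho(X_t)\le c\,\big(m+mR^s+R^{s-\gamma}(CmR^\gamma+A\log2R)\big).
\]
The right side is smaller than $R$ for large $R$. Hence $\PP(\tau_R\le T\wedge\sigma_m)\to0$ as $R\to\infty$. Since $m$ and $T$ are arbitrary, $\zeta=\infty$ almost surely.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Bounded measurable kernels}

For bounded kernels, such as those with a sharp interaction range, uniqueness needs no side condition.

\begin{corollary}
Let $K$ be bounded and Borel, and let $\mu\in\M$ be arbitrary. Then all processes that start at $\mu$ and have drift $KX_t$ for all times have the same law.
\end{corollary}

\begin{proof}
Take $s=0$, so that $\kappa=\kappa_\eps=2c$ and the weight $\rho(\nu)=2c|\nu|$ is continuous. The proofs of Lemma~\ref{lem:cut} and Proposition~\ref{prop:unique} use neither $s>0$ nor \textbf{A2}, and $\tau_R\uparrow\infty$.
\end{proof}

\subsection{Vortex, Coulomb and Keller--Segel interactions}

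The kernels \eqref{eq:planar} satisfy \textbf{A1} with $d=2$, $s=1$ and $c=1+|\alpha|+|\omega|$. Without branching and for $\omega=0$, $\alpha<0$, solutions are global if the mass is below $2/|\alpha|$ (see \cite{BDP}). With branching there is no such threshold.

\begin{theorem}\label{thm:planar}
Let $d=2$, let $K$ be given by \eqref{eq:planar}, and let $\mu$ satisfy \textbf{A2} with $1<\gamma<2$.
\begin{itemize}
\item[(i)] If $\alpha\ge0$, the solution is global.
\item[(ii)] If $\alpha<0$ and $\mu\ne0$ has a finite second moment, then $\PP(\zeta<\infty)>0$.
\end{itemize}
\end{theorem}

Both parts use the symmetrization known from the theory of vortex sheets (see \cite{Del,Sch}): if $\rho(\nu)<\infty$ and $\phi$ is a bounded Lipschitz vector field, then
\begin{equation}\label{eq:sym}
2\la\nu,K\nu\cdot\phi\ra=\iint K(x,y)\cdot\big(\phi(x)-\phi(y)\big)\,\nu(dx)\nu(dy),
\end{equation}
and the integrand is bounded by $c\operatorname{Lip}(\phi)$. Part (ii) is the usual second moment argument. In part (i), branching feeds the logarithmic energy at an infinite rate. We therefore cut the energy off at a scale that depends on the size of the solution, an idea used for the stochastic Navier--Stokes equations in \cite{HR}.

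\begin{proof}
(i) Fix $m>|\mu|$, $T>0$ and $p\in(1,\gamma)$, and put $q=3/(p-1)$. For large $R$ let $\delta=R^{-q}$ and
\[
g(z)=\frac12\log\frac{1+|z|^2}{\delta^2+|z|^2},\qquad H_t=\iint g(x-y)\,X_t(dx)X_t(dy).
\]
We have $0\le g\le g(0)=q\log R$ and $g(z)\le|z|^{-1}$. The latter gives
\begin{equation}\label{eq:Hbound}
H_t\le\rho(X_t)^2\qquad\text{for every }R .
\end{equation}

\emph{Step 1:} We show that the weight cannot reach $R$ before $H$ reaches a fixed multiple of $\log R$. Let $C$ be the constant of Lemma~\ref{lem:apriori} for the exponent $1$, and define
\[
a_0=\frac1{2c(1+C)},\qquad S_R=\inf\big\{t:H_t\ge\tfrac14a_0^2\log R\big\}.
\]
For $R\ge25$ we have $g(z)\ge\frac14\log R$ if $|z|\le2R^{-1/2}$. So for large $R$, up to time $S_R$ every ball of radius $R^{-1/2}$ has mass at most $a_0$. We may thus apply Lemma~\ref{lem:apriori} with $\tau=\tau_R\wedge S_R\wedge\sigma_m$ and $\Theta=a_0R^\gamma+mR^{\gamma/2}$. Split the potential at the radii $R^{-1}$ and $R^{-1/2}$. With probability at least $1-\eps$, for all $t\le\tau\wedge T$,
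\[
\rho(X_t)\le c\,\big(m+mR^{1/2}+a_0R+R^{1-\gamma}(C\Theta+A\log2R)\big)=\tfrac12R+o(R).
\]
Since $\eps$ is arbitrary,
\begin{equation}\label{eq:epsreg}
\PP(\tau_R\le S_R\wedge\sigma_m\wedge T)\to0\qquad\text{as }R\to\infty .
\end{equation}

\emph{Step 2:} By Lemma~\ref{lem:ito}, before $\tau_R\wedge\sigma_m$ the martingale part of $H$ has quadratic variation rate $4\la X_t,(g*X_t)^2\ra\le4m^3q^2\log^2R$. The drift of $H$ is
\[
\iint\Delta g(x-y)\,X_t(dx)X_t(dy)+g(0)|X_t|+2\la X_t,KX_t\cdot(\nabla g*X_t)\ra .
\]
As $\Delta g\le2$, the first two terms add up to at most $2m^2+mq\log R$. For the third write
\[
\nabla g=-e+e_1+e_2,\qquad e(z)=\frac z{|z|^2},\quad e_1(z)=\frac z{1+|z|^2},\quad e_2(z)=\frac{\delta^2e(z)}{\delta^2+|z|^2}.
\]
Since $KX_t=(\alpha+\omega J)(e*X_t)$ and $J$ is skew, the field $-e$ contributes
\[
-2\alpha\la X_t,|e*X_t|^2\ra\le0 .
\]
The field $e_1$ is $1$-Lipschitz, so by \eqref{eq:sym} it contributes at most $cm^3$. Finally $|e_2(z)|\le\delta^{p-1}|z|^{-p}=R^{-3}|z|^{-p}$. By Lemma~\ref{lem:apriori} with $\Theta=mR^\gamma$, outside an event of probability $\eps$ we have $\sup_x\int|x-y|^{-p}X_t(dy)=O(R^2)$ for $t\le\tau_R\wedge\sigma_m\wedge T$. As $|KX_t|\le R$, the contribution of $e_2$ is then bounded in $R$. Outside this event the drift of $H$ is therefore at most $2mq\log R$ for large $R$.

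\emph{Step 3:} Let $0<h\le a_0^2/(32mq)$ and $0\le t_0\le T-h$. Consider the event
\[
E=\{t_0<\zeta\le t_0+h\text{ and }|X_t|<m\text{ for all }t<\zeta\}.
\]
By \eqref{eq:Hbound} and \eqref{eq:epsreg}, on $E$ and outside an event whose probability tends to zero as $R\to\infty$,
\[
\sup_{t\le t_0}H_t\le\tfrac1{16}a_0^2\log R\qquad\text{and}\qquad t_0<S_R<\tau_R<t_0+h .
\]
Outside the exceptional event of Step 2, the drift adds at most $\frac1{16}a_0^2\log R$ to $H$ between $t_0$ and $S_R$. So the martingale part increases by at least $\frac18a_0^2\log R$, while its quadratic variation increases by at most $4m^3q^2h\log^2R$. Apply the exponential martingale inequality, then let $R\to\infty$ and $\eps\to0$. This gives
\[
\PP(E)\le\exp\Big(-\frac{a_0^4}{512\,m^3q^2h}\Big).
\]
Divide $(0,T]$ into $n$ intervals of length $h=T/n$, add these bounds and let $n\to\infty$. It follows that almost surely there is no explosion up to time $T$ while the mass stays below $m$. Since $m$ and $T$ are arbitrary, (i) is proved.

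(ii) Suppose that $\zeta=\infty$ almost surely. Then $\E|X_t|=|\mu|$ and $\E|X_t|^2=|\mu|^2+|\mu|t$. The functions $\varphi_k(x)=|x|^2/(1+|x|^2/k^2)$ belong to $C_b^2$ and have uniformly bounded second derivatives. By \eqref{eq:sym}, the drift of $\la X_t,\varphi_k\ra$ is bounded by a multiple of $|X_t|+|X_t|^2$, uniformly in $k$. As $k\to\infty$ it converges to $2|X_t|+\alpha|X_t|^2$, because $X_t$ has no atoms. From $\E\la X_t,\varphi_k\ra\ge0$ and dominated convergence we obtain
\[
0\le\int|x|^2\mu(dx)+2|\mu|t+\alpha\big(|\mu|^2t+\tfrac12|\mu|t^2\big).
\]
This is false for large $t$.
\end{proof}

\subsection{Optimality of the exponent}

If $s\ge d$, then $\kappa$ is not locally integrable, so $\rho(\nu)=\infty$ for every $\nu\ne0$. The bound $s<2$ is forced by branching. For $K=0$ this reflects the known dimension of the support (see \cite{DH,P02}), and the next proposition shows that a bounded drift does not help.

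\begin{proposition}\label{prop:sharp}
Let $X$ start at a nonzero measure and have a bounded drift up to a bounded stopping time $\tau$. Then almost surely on $\{\tau>0\}$,
\[
\int_0^\tau\iint|x-y|^{-2}X_t(dx)X_t(dy)\,dt=\infty .
\]
In particular, for $s\ge2$ and $\mu\neq0$ no process satisfies Definition~\ref{def:solution}.
\end{proposition}

\begin{proof}
Let $E$ be the event that $\tau>0$ and the integral is finite. Take an even $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le\varphi(0)=1$, and apply Lemma~\ref{lem:ito} to $F_\delta(x,y)=\varphi((x-y)/\delta)$. The branching term is $\int_0^t|X_r|\,dr$. The other drift terms and the quadratic variation are bounded by a finite random multiple of
\[
\int_0^\tau\iint_{|x-y|\le\delta}|x-y|^{-2}X_r(dx)X_r(dy)\,dr,
\]
which tends to zero on $E$ as $\delta\downarrow0$. Passing to a subsequence, we find that almost surely on $E$ the measure $X_t\otimes X_t$ gives the diagonal a mass of at least $\int_0^t|X_r|\,dr>0$ for every $t\in(0,\tau]$. This contradicts the definition of $E$, so $\PP(E)=0$. For the last assertion take $\tau=\tau_R\wedge1$ with $R$ large.
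\end{proof}

\appendix
\section{Appendix}

We state here the two standard facts used above. For a function $\Phi$ on $\M$ we denote by $\Phi'(x)$ and $\Phi''(x)$ the first and second derivative of $a\mapsto\Phi(\nu+a\delta_x)$ at $a=0$.

\begin{lemma}\label{lem:ito}
Let $X$ have a bounded drift $b$ up to $\tau$. Let $\Phi(t,\nu)=e^{-N|\nu|}\la\nu^{\otimes n},F(t,\cdot)\ra$, where $N\ge0$ and $F\in C_b^{1,2}([0,T]\times\R^{nd})$. Then up to $\tau\wedge T$ the process $\Phi(t,X_t)$ is a continuous semimartingale with drift
\[
\partial_t\Phi+\big\la X_t,(\tfrac12\Delta+b_t\cdot\nabla)\Phi'+\tfrac12\Phi''\big\ra
\]
and quadratic variation rate $\la X_t,(\Phi')^2\ra$.
\end{lemma}

\begin{proof}
If $F(t,x)=a(t)\varphi_1(x_1)\cdots\varphi_n(x_n)$, this is the finite-dimensional It\^o formula applied to \eqref{eq:mp}. A general $F$ is a limit of linear combinations of such products, boundedly and locally uniformly together with the derivatives in question. After stopping at $\sigma_m$, all terms converge by dominated convergence.
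\end{proof}

From the Lipschitz theory we need only existence, see \cite{P92} and \cite[Chapter~V]{P02}. Let $d_{BL}(\nu,\nu')$ be the supremum of $|\la\nu-\nu',\varphi\ra|$ over all $1$-Lipschitz functions with $|\varphi|\le1$.

\begin{theorem}\label{thm:lipschitz}
Let $b:\R^d\times\M\to\R^d$ be bounded. Suppose that for every $m$ it is Lipschitz on $\R^d\times\{|\nu|\le m\}$ with respect to $|x-x'|+d_{BL}(\nu,\nu')$. Then for every $\mu\in\M$ there is a process that starts at $\mu$ and has drift $b(\cdot,X_t)$ for all times.
\end{theorem}

\end{document}
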